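# Exact decay exponents of diffusion-annihilation processes in weighted scale-free networks with identical degree sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $A+A\to\emptyset$ and $A+B\to\emptyset$ on scale-free networks with identical degree sequence and link weights $(k_ik_j)^\theta$. For the two deterministic members of the family, the $(2,2)$- and $(1,3)$-flowers, we prove the decay law of both reactions for every real $\theta$. The $(1,3)$-flower has no degree correlations, yet it shows a sequence of kinetic transitions that mean-field theory misses. At $\theta=1$ its density decays as a stretched exponential with exponent $1/4$. We also show that disassortative mixing, previously proposed as the cause of segregation, is neither necessary nor sufficient for it.

## 1. Introduction

Diffusion-limited annihilation is a basic probe of how the structure of a network affects its dynamics. The main observable is the density $\rho(t)$ of surviving particles, which usually decays as $t^{-\alpha}$. On $\mathbb Z^d$, the exponent is $\min(d/2,1)$ for $A+A\to\emptyset$ [1,2] and $\min(d/4,1)$ for $A+B\to\emptyset$ [3,4]. The second reaction is slower in low dimensions because initial fluctuations segregate the species. We use the word *segregation* in this kinetic sense: $\rho_{AB}/\rho_{AA}$ grows as a positive power of $t$.

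Uncorrelated scale-free networks have been treated by mean-field theory [5,6]. For degree exponent $3$ and weights $(k_ik_j)^\theta$, it predicts [6]

$$\rho_{AA}\sim t^{-1}\ \ (\theta<0),\qquad t^{-(1+\theta)/(1-\theta)}\ \ (0\le\theta<1),\qquad e^{-t}\ \ (\theta\ge1).\tag{1}$$

Yun, Kahng and Kim [7] found numerically that $\alpha_{AB}\approx d_s/4$ on unweighted fractal networks of spectral dimension $d_s$. They noted that modular networks and trees can also segregate.

Zhang, Zhang, Guan and Zhou [8] simulated both reactions at $\theta=-1,0,1$ on a family of networks with identical degree sequence (IDS-SF networks), indexed by $q\in[0,1]$. They observed departures from mean-field theory and attributed segregation to disassortative mixing. They did not derive decay laws.

Later work on such networks concerns mainly a single walker: spectral dimensions under a different weighting [9], returns to hubs [10], and diffusion limits without weights [11]. Rigorous density estimates for coalescing walks on general graphs have focused on the mean-field regime [12]. We know of no earlier derivation of the reaction exponents on the weighted flowers.

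In this paper we determine these decay laws for $q=0,1$ and all $\theta$ (Theorem 1). We show that degree correlations do not decide whether segregation occurs (Theorem 2), and that it occurs for every $q$ when $\theta=0$ (Theorem 3). Section 2 reduces the reactions to random-walk estimates. Section 3 proves those estimates on the IDS-SF networks. Section 4 states and proves the theorems, and Section 5 concludes.

Our $A+A$ process is that of [8]. For $A+B$ we use the standard rule of [4], in which like particles do not interact, whereas the simulations of [8] allow only one particle per node.

## 2. Weighted random diffusion

Consider a finite connected network with $N$ nodes, weights $w_{xy}$ and strengths $s_x=\sum_yw_{xy}$. A walker at $x$ jumps at rate one and chooses $y$ with probability $w_{xy}/s_x$. Its kernel $p_t(x,y)$, with semigroup $P_t$, is reversible with respect to $s$. The return probability $p_t(x,x)$ is decreasing in $t$. Put

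$$\|f\|^2=\sum_xs_xf(x)^2,\qquad \mathcal E(f)=\sum_{\text{links}}w_{xy}(f(x)-f(y))^2,$$

$$g_\tau(x)=\int_0^\tau p_u(x,x)\,du,\qquad \mu_\tau(x)=\int_0^\tau p_u(x,x)^2du,\qquad \kappa_\tau(x)=\frac{\tau s_x}{g_\tau(x)}.$$

We use four standard facts; see [13] for background. First, the variational formula for the resolvent and the monotonicity of $p_u(x,x)$ give

$$\kappa_\tau(x)\asymp\min\{\|f\|^2+\tau\mathcal E(f):f(x)=1\}.\tag{2}$$

Second, let $W(Q)$ be the total weight of the links inside a node set $Q$, and let $R$ denote effective resistance. The killed Green kernel from $x$ is at most $R(x,Q^c)$, and only one jump leaves $Q$. Hence

$$\mathbb E_x[\text{exit time from }Q]\le1+2R(x,Q^c)W(Q).\tag{3}$$

Third, suppose that the mean time to hit a set $H$ is at most $T$ from every node. Then $\|f\|^2\le T\mathcal E(f)$ whenever $f$ vanishes on $H$, and eigenvalue interlacing gives

$$\operatorname{Tr}P_u\le|H|+Ne^{-u/T}.\tag{4}$$

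Fourth, let $\pi_x$ be the probability that the walk from $x$ stays in $Q$ up to time $t$. If $f$ vanishes outside $Q$, then

$$\sum_{x:f(x)=1}s_x(1-\pi_x)^2\le t\mathcal E(f)\ \ \text{ (for }0\le f\le1),\qquad \max_x\pi_x\ge e^{-t\mathcal E(f)/\|f\|^2}.\tag{5}$$

The first inequality follows from $\|f-P^Q_tf\|^2\le t\mathcal E(f)$ for the killed semigroup. The second follows from the Rayleigh bound on its principal eigenvalue.

**The reactions.** Each node is initially occupied independently with probability $\rho_0\in(0,1)$. In the two-species case each particle is $A$ or $B$ with equal probability. Particles walk independently, and a reactive pair disappears as soon as it shares a node. Let $M(t)=N\rho(t)$ be the expected number of particles, and put $\nu_t(y)=\sum_xp_t(x,y)$.

Let $\sigma_t(x)$ be the number of $A$ particles at $x$ minus the number of $B$ particles there. Annihilation conserves charge, so $\langle\sigma_u,P_{t-u}f\rangle$ is a martingale, where $\langle\sigma,f\rangle=\sum_x\sigma(x)f(x)$. Its variance rate is a nonnegative linear function of $\mathbb E|\sigma_u|$, and $\mathbb E|\sigma_u|\le\nu_u$. Comparison with non-reacting walkers therefore gives

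$$\mathbb E\langle\sigma_t,f\rangle^2\le\sum_x\nu_t(x)f(x)^2.\tag{6}$$

As in [4], our upper bounds combine (6) with an estimate of the loss over one time window. Call functions $\chi,\psi$, positive on a set $S$ and zero elsewhere, *admissible* if for every $x$

$$\int_0^\tau\sum_yp_u(x,y)\chi(y)\,du\le1,\qquad \int_0^\tau\sum_yp_u(x,y)^2\psi(y)\,du\le1.$$

By the strong Markov property, for one walk and for a pair of walks, it suffices to check these conditions for $x\in S$.

**Lemma 1.** *Take two disjoint families of particles such that each member of the first reacts with each member of the second. Let $A_u(y)$ and $B_u(y)$ be their mean occupation numbers after free diffusion for time $u$. The expected number $D$ of members destroyed by time $\tau$ satisfies*

$$8D\ge\int_0^\tau\sum_y\chi\min(A_u,B_u)\,du-\frac\tau4\sum_{y\in S}\frac{\chi^2}{\psi}.$$

*Proof.* Continue the independent paths $X_i,Y_j$ of the two families beyond annihilation. Set $\varphi_u=\min\{\chi/\max(A_u,B_u),\psi\}$ and

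$$Z_{ij}=\int_0^\tau\varphi_u(X_i(u))\,\mathbf 1\{X_i(u)=Y_j(u)\}\,du,\qquad I=\mathbb E\sum_{i,j}Z_{ij}=\int_0^\tau\sum_y\varphi_uA_uB_u\,du.$$

If $Z_{ij}>0$, at least one of $i,j$ is destroyed. By Cauchy–Schwarz,

$$I^2\le D\;\mathbb E\Big[\sum_i\Big(\sum_jZ_{ij}\Big)^2+\sum_j\Big(\sum_iZ_{ij}\Big)^2\Big].$$

The Markov property and $\varphi\le\psi$ give $\sum_{i,j}\mathbb EZ_{ij}^2\le2I$. Given $X_i$, the variables $Z_{ij}$ are independent. The cross terms in the first sum are thus at most $\sum_i\mathbb E\big(\int(\varphi_uB_u)(X_i(u))\,du\big)^2$, which is at most $2I$ because $\varphi B\le\chi$. The second sum is symmetric, so $I^2\le8DI$.

Finally, with $v=\min(A_u,B_u)$, we have $\varphi AB\ge\min(\chi v,\psi v^2)\ge\chi v-\chi^2/(4\psi)$. ∎

**Lemma 2.** *Partition the nodes into classes $V_a$. Give each class an admissible pair with $\int_0^\tau\sum_yp_u(x,y)\chi_a(y)\,du\ge1/8$ for all $x\in V_a$. Define*

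$$\Theta=\tau\sum_a\sum_{y\in S_a}\frac{\chi_a^2}{\psi_a},\qquad F=\sup_t\sum_a\int_0^\tau\sum_y\chi_a(y)\Big(\sum_{x\in V_a}\nu_t(x)p_u(x,y)^2\Big)^{1/2}du.$$

*Then $F\le\sqrt{N\Theta}$ and, for every integer $k\ge1$,*

$$M_{AA}(k\tau)\le Ne^{-ck}+C\Theta,\qquad M_{AB}(k\tau)\le Ne^{-ck}+C(\Theta+F).$$

*Proof.* The bound on $F$ follows from Cauchy–Schwarz and the admissibility of $\psi_a$. Apply Lemma 1 to the particles in each class at time $t$. Using $2\min(A,B)=A+B-|A-B|$ and (6), we get

$$8\,[M(t)-M(t+\tau)]\ge M(t)/16-F/2-\Theta/4.$$

For $A+A$, split the particles into two families by fresh fair coins. The same inequality then holds with $F$ replaced by $\sqrt{\Theta M(t)}\le M(t)/16+4\Theta$. Iterating proves both bounds. ∎

We apply Lemma 2 in two ways. Whenever $F$ is estimated directly below, we assume $\min s\ge c$. Then $\nu_t\le Cs$, and so $\sum_x\nu_t(x)p_u(x,y)^2\le Cs_yp_{2u}(y,y)$.

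*Reaction in the bulk.* Take one class and $\chi\equiv1/\tau$. Let $E$ be the set of nodes whose strength lies outside $[\tau^{-C},\tau^C]$. Sort the other nodes into $O(\log\tau)$ groups according to $2^i\le g_\tau(y)/s_y<2^{i+1}$.

Since $\sum_yp_u(x,y)^2/s_y=p_{2u}(x,x)/s_x$, the function $1/(2^{i+1}s_y)$ on group $i$ satisfies the condition on $\psi$. So does $1/\tau$ on $E$. Averaging these functions gives

$$\Theta\le C\log\tau\Big(|E|+\frac1\tau\int_0^\tau\operatorname{Tr}P_u\,du\Big),\qquad F\le\frac C\tau\int_0^\tau\Big(\sum_xs_x\cdot\operatorname{Tr}P_{2u}\Big)^{1/2}du.\tag{7}$$

*Reaction at hubs.* Suppose each node is assigned to a hub $h\in H$ that it hits by time $\tau/2$ with probability at least $1/4$. For the class of $h$, take $S=\{h\}$, $\chi=1/g_\tau(h)$ and $\psi=1/\mu_\tau(h)$. The hypothesis of Lemma 2 holds because $g_{\tau/2}\ge g_\tau/2$. We obtain

$$\Theta=\sum_{h\in H}\frac{\kappa_\tau(h)^2\mu_\tau(h)}{\tau s_h^2}\le\sum_{h\in H}\frac{\kappa_\tau(h)}{s_h},\qquad F\le C\sum_{h\in H}\sqrt{\kappa_\tau(h)}.\tag{8}$$

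**Lemma 3.** *For any node set $Q$, the expected number of particles in $Q$ at time $t$ is at least $c(\sum_{x\in Q}\pi_x^2)^{1/2}$ for $A+B$, and at least $c\max_x\pi_x$ for $A+A$. If $s_x\ge c$ and $\pi_x\ge1/2$ on a set $U\subset Q$, then for $A+A$ it is also at least*

$$\frac{c|U|^2}{|U|+t\sum_{y\in Q}s_y^2/\mu_t(y)}.\tag{9}$$

*Proof.* For $A+B$, the conditional mean of the charge in $Q$ given $\sigma_0$ is $\sum_x\sigma_0(x)P_t\mathbf 1_Q(x)$. Apply Jensen's and Khintchine's inequalities.

For $A+A$, start coalescing walks from all nodes. A node is occupied in the annihilating process exactly when its cluster contains an odd number of initially occupied nodes [2]. Each nonempty cluster does so with probability at least $\min(\rho_0,1-\rho_0)$. This gives the bound $c\max\pi_x$.

Now consider the walks from $U$ that stay in $Q$. By Cauchy–Schwarz, their expected number of clusters is at least $(|U|/2)^2$ divided by the expected number of ordered pairs of them in a common cluster. Walks from $x\ne x'$ first meet at $y$ by time $t$ with probability at most

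$$\mu_t(y)^{-1}\int_0^{2t}p_u(x,y)p_u(x',y)\,du.$$

Summing with $\sum_{x\in U}p_u(x,y)\le Cs_y$ gives (9). ∎

## 3. The scale-free networks with identical degree sequence

The network $G(0)$ is a single link. To obtain $G(n)$ from $G(n-1)$, treat each link $ab$ independently. With probability $q$, keep it and add a path $a\,a'\,b'\,b$. Otherwise, replace it by two paths of length two. The cases $q=1$ and $q=0$ are the $(1,3)$- and $(2,2)$-flowers [14]. We have $N\asymp4^n$, and we put $w_{xy}=(k_xk_y)^\theta$.

The *level* of $x$ is $\ell(x)=\log_2k_x$. There are $2\cdot4^{n-\ell}$ nodes of level $\ell<n$ and four of level $n$. Nodes of level $1$ are called *leaves*.

A *$j$-cell* is the subnetwork grown from a link of $G(n-j)$. Its two *terminals* have level above $j$, and its *inner* nodes have level at most $j$. A node of level $\ell>j$ is a terminal of $2^{\ell-j}$ such cells. We call a $j$-cell *regular* if its terminals have level at most $j+4$.

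A node of level $j<n$ is created on a path of two or three $(j-1)$-cells. This path is its *block*, and the endpoints of the path are its *ends*.

For $q=0$, every link joins a leaf to a non-leaf, and every leaf has a neighbour of level $2$. One end of a level-$j$ node has level $j+1$.

For $q=1$, a node of level $\ell<n$ has one neighbour of higher level (its *parent*), one of equal level (its *twin*), and $2^{\ell-i}$ *children* of each level $i<\ell$. A random directed link therefore has levels $(\ell,L)$ with probability exactly $2^{-\ell}2^{-L}$ for $\ell,L<n$. Thus the $(1,3)$-flower is uncorrelated. For $\theta<1$ we also have $s_x\asymp2^{(1+\theta)\ell}+\omega_x$, where $\omega_x$ is the weight of the parent link.

In both flowers a $j$-cell has $O(4^j2^{-\ell-L})$ inner links between levels $\ell$ and $L$.

Constants never depend on $n$. We write $X\lesssim Y$ if $X\le C_\varepsilon2^{\varepsilon j}Y$ for every $\varepsilon>0$, where $j$ is the cell order or node level under discussion. In statements about a time $t$, the factor is $t^\varepsilon$. Define

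$$c_j=\begin{cases}\min\{1,\,2^{(1+\theta)j}\},&q=0,\\ \min\{(4/3)^j,\,2^{(1+\theta)j}\},&q=1,\ \theta\le0,\\ \max\{(4/3)^j,\,4^{\theta j}\},&q=1,\ 0\le\theta<1.\end{cases}$$

Let $W_j=4^j$ for $\theta<1$, and $W_j=2^{(1+\theta)j}$ for $q=0$, $\theta\ge1$. By the link count, the inner links of a $j$-cell have total weight $\lesssim W_j$. Define the time scale $T_j$ and the exponent $z$ by

$$T_j=W_j/c_j=2^{zj}.$$

We use these formulas for non-integer $j$ too. Lemmas 4–6 concern the range in which $c_j$ is defined.

**Lemma 4.** *(a) A regular $j$-cell has conductance $\lesssim c_j$ between its terminals.*

*(b) For $\theta\ge0$, every $j$-cell has resistance at most $1/c_j$. For $\theta<0$ and $j\ge1$, a $j$-cell whose terminals have level at most $L$ has resistance $\lesssim1/c_j+2^{|\theta|L-j}$.*

*Proof.* Without weights, the conductance is $1$ for $q=0$ and $(4/3)^j$ for $q=1$.

(a) For $\theta\le0$, the weights are at most one, and the $2^j$ links at a terminal have total weight at most $2^{(1+\theta)j}$. This gives the claim.

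For $q=0$ and $\theta>0$, take the unweighted harmonic function on the non-leaves, and give each leaf the value of its higher-level neighbour. Only links of weight $8^\theta$ then carry a drop. Each drop is $O(2^{-j})$, so the energy is $O(1)$.

For $q=1$ and $\theta>0$, use the unweighted harmonic function itself. A drop $\delta$ across a cell produces drops $\delta,\delta/3,\delta/3,\delta/3$ across its subcells. Each subdivision multiplies the sum of squared drops by $4/3$, and the sum over cells at a given node by $10/9$. The weighted energy is therefore at most

$$C\sum_{\ell\le L\le j}(4/3)^{j-L}(10/9)^{L-\ell}2^{\theta(L+\ell)}\lesssim\max\{4/3,\ \tfrac{10}9\,2^\theta,\ 4^\theta\}^j=c_j.$$

The last equality holds because $10/9<\sqrt{4/3}$.

(b) For $\theta\ge0$, use Rayleigh monotonicity and, when $q=1$, the direct link between the terminals.

For $\theta<0$ and $q=0$, send current $2^{-j}$ through every link. The energy is at most $C\sum_{i\le j}2^{-(1+\theta)i}+C2^{|\theta|L-j}$, as required.

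For $\theta<0$ and $q=1$, we build a unit flow that spreads out evenly near hubs. Let $k=\lceil\sqrt j\,\rceil$, and in the following rule count the two terminals as having level $j+1$. An $i$-cell sends a fraction $\lambda$ of its current to the subcell on its own link, and the rest along the path of three subcells. Take

- $\lambda=0$ if $i=1$;
- $\lambda=1/2$ if $i\ge2$ and the cell has a terminal of level above $i+k$;
- $\lambda=3/4$ otherwise.

Let $E_i$ be the sum of the squared currents of the $i$-cells, and let $e_i(x)$ be the part due to cells at $x$. For $i\ge2$,

$$\tfrac34E_i\le E_{i-1}\le\tfrac34E_i+\tfrac14\sum_{\ell(x)>i+k}e_i(x),\qquad e_{i-1}(x)\le\tfrac58e_i(x).$$

Moreover, $e_{i-1}(x)=e_i(x)/2$ when $\ell(x)>i+k$.

The nodes of level $l$ have $\sum e_{l-1}(x)\le2E_{l-1}\le2(4/3)^{l-1-i}E_i$. Their contribution to the sum above is thus at most $2(5/6)^{l-1-i}E_i$. It follows that $E_{i-1}\le(\frac34+3(\frac56)^k)E_i$, and hence $E_i\le C(3/4)^{j-i}$.

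The halving rule gives $\sum_{\ell(x)=l}e_0(x)\le C2^{k-l}E_{l-1}$. Every link carrying current has a leaf as an endpoint. So the weighted energy is at most

$$C\sum_x2^{|\theta|\ell(x)}e_0(x)\le C2^k\Big(\sum_{l\le j}(3/4)^{j-l}2^{-(1+\theta)l}+2^{|\theta|L-j}\Big),$$

where the true levels of the terminals are restored. This proves (b). ∎

Let $H_m$ be the set of nodes of level above $m$. When $q=1$ and $\theta<0$, add the nodes both of whose ends have level above $m$. There are $2m$ of these in each $m$-cell, so $|H_m|\lesssim N4^{-m}$ in every case.

**Lemma 5.** *From every node, the mean time to hit $H_m$ is $\lesssim T_m$. Consequently, for $n$ large in terms of $u$,*

$$\operatorname{Tr}P_u\lesssim N(1+u)^{-2/z}.\tag{10}$$

*Proof.* Run the walk from a node $x\notin H_m$ of level $j$ until it reaches an end of $x$. This raises the level, so at most $m$ such stages are needed.

The node $x$ is joined to its lower end by at most two $(j-1)$-cells. For $\theta\ge0$, (3) and Lemma 4(b) bound the mean length of a stage by $\lesssim T_j$.

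For $\theta<0$, the lower end has level at most $m+1$. The bound becomes $\lesssim T_j+2^{|\theta|m+j}$; for $j=1$ this is clear, since the cells are single links at a leaf. As $z\ge1+|\theta|$, it is $\lesssim T_m$.

Now (10) follows from (4) with $T_m\approx u^{1-\varepsilon}$. ∎

**Lemma 6.** *Let $Q$ be the set of inner nodes of an $m$-cell whose terminals have level at most $m+2$. If $t\le T_m^{1-\varepsilon}$ and $m$ is large, then at least $c4^m$ leaves of $Q$ have $\pi_x\ge1/2$.*

*Proof.* Choose an $(m-2)$-cell $D$ with both terminals in $Q$. Put $f=1$ on $D$ and $f=0$ at the other nodes of level above $m-2$. Extend $f$ harmonically into the remaining $(m-2)$-cells. By Lemma 4(a), $\mathcal E(f)\lesssim c_m$, so $t\mathcal E(f)=o(W_m)$.

If $\theta<1$, then $W_m=4^m$ and all leaves have $s_x\ge c$. By (5), most leaves of $D$ have $\pi_x\ge1/2$.

If $q=0$ and $\theta\ge1$, each terminal $h$ of $D$ has $s_h\ge cW_m$, so (5) gives $\pi_h\to1$. A walk from inside $D$ must visit such a terminal before it can leave $Q$. ∎

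Every $(m+2)$-cell contains an $m$-cell of this kind, so there are at least $cN4^{-m}$ of them. Their test functions have disjoint, non-adjacent supports and Rayleigh quotients $\lesssim1/T_m$. Hence (10) is sharp, and the spectral dimension is $d_s=4/z$.

## 4. Diffusion-annihilation processes on the weighted IDS-SF networks

All bounds below hold for both $\liminf$ and $\limsup$ as $n\to\infty$ at fixed $t$. We then let $t\to\infty$. Put

$$\theta_-=1-\log_23\approx-0.585,\qquad\theta_+=1-\log_43\approx0.208.$$

**Theorem 1.** *On the two flowers, $\rho_{AA}(t)=t^{-\alpha_{AA}+o(1)}$ and $\rho_{AB}(t)=t^{-\alpha_{AB}+o(1)}$, with the following exponents.*

| $q$ | range of $\theta$ | $\alpha_{AA}$ | $\alpha_{AB}=1/z$ |
|---|---|---|---|
| 0 | $\lvert\theta\rvert\le1$ | $1$ | $1/2$ |
| 0 | $\lvert\theta\rvert\ge1$ | $2/(1+\lvert\theta\rvert)$ | $1/(1+\lvert\theta\rvert)$ |
| 1 | $\theta\le-1$ | $2/(1-\theta)$ | $1/(1-\theta)$ |
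| 1 | $-1\le\theta\le\theta_-$ | $1$ | $1/(1-\theta)$ |
| 1 | $\theta_-\le\theta\le0$ | $1$ | $\log_32$ |
| 1 | $0\le\theta\le\theta_+$ | $1+\theta\log_3(4/3)$ | $\log_32$ |
| 1 | $\theta_+\le\theta\le1/2$ | $1+\theta^2/(1-\theta)$ | $1/(2-2\theta)$ |
| 1 | $1/2\le\theta<1$ | $(1+\theta)/(2-2\theta)$ | $1/(2-2\theta)$ |

*In the remaining cases, both reactions satisfy, for large $t$,*

$$e^{-Ct^{1/4}}\le\rho(t)\le e^{-ct^{1/4}}\quad(q=1,\ \theta=1),\qquad e^{-Ct}\le\rho(t)\le e^{-ct}\quad(q=1,\ \theta>1).$$

We begin with bounds common to all rows of the table. For lower bounds, always take the least $m$ with $T_m^{1-\varepsilon}\ge t$. Lemmas 3 and 6 give $\rho_{AA}\ge c4^{-m}$ and $\rho_{AB}\ge c2^{-m}$. Since $\varepsilon$ is arbitrary,

$$\rho_{AA}\gtrsim t^{-2/z},\qquad\rho_{AB}\gtrsim t^{-1/z}.\tag{11}$$

For upper bounds, use Lemma 2 with $k\approx\log^2t$ and $\tau\approx t/k$. Only $O(N2^{-L})$ nodes have level above $L$ or a neighbour of such a level. We can therefore choose the constant in (7) so that $|E|\le CN/\tau$. Then (7), (10) and $F\le\sqrt{N\Theta}$ give

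$$\rho_{AA}\lesssim t^{-\min(1,\,2/z)},\qquad\rho_{AB}\lesssim t^{-\min(1/2,\,1/z)}.\tag{12}$$

### 4.1. Case of $q=1$

**The range $\theta\le0$.** For $\theta\le-1$ we have $z\ge2$, so (11) and (12) match.

For $-1\le\theta\le0$ we have $\min s\ge c$, $\sum_xs_x\le CN$ and $1<z\le2$. Equations (7) and (10) give $\Theta\lesssim N/\tau$ and $F\lesssim N\tau^{-1/z}$. Hence $\rho_{AB}\lesssim t^{-1/z}$.

In a cell from Lemma 6, $\sum_{y\in Q}s_y^2\le\sum_{y\in Q}k_y^2\lesssim4^m$ and $\mu_t\ge c$. So (9) gives $\rho_{AA}\gtrsim1/t$, matching (12).

**The range $0<\theta<1$.** Here the reaction takes place at hubs, and we must control how long a walker remains at one.

Let $r_h$ be the level of the parent of $h$ minus the level of $h$, with $r_h=0$ at level $n$. Among the nodes of any given level, the fraction with $r_h=r$ is $O(2^{-r})$.

**Lemma 7.** *Let $h$ have level $\ell$.*

*(a) If $\tau\lesssim T_\ell$, then*

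$$\kappa_\tau(h)\lesssim4^\ell2^{\theta r_h},\qquad\mu_\tau(h)/s_h^2\lesssim T_{\theta\ell}\,4^{-(1+\theta)\ell}.$$

*(b) Put $X_\ell=2^{(1+\theta)\ell}$ and $Y_\ell=\max\{2^{(1-\theta)\ell}c_{\theta\ell},\,4^{\theta\ell}\}$. If $\ell<n$ and $t\ge CT_{\theta\ell}$, then*

$$s_h^2/\mu_t(h)\lesssim(X_\ell+\omega_h)(Y_\ell+\omega_h).$$

*Proof.* We first construct test functions. Let $S$ be a set of nodes of level above $j$. Put $f=1$ on $S$ and $f=0$ at the other nodes of level above $j$.

A $j$-cell with terminals $a,b$ consists of the link $ab$ and $j$ blocks $a\,a'\,b'\,b$. In each block, put $f=f(a)$ on the cell $aa'$ and $f=f(b)$ on the cell $b'b$. Let $f$ be harmonic on the middle cell $a'b'$, which is regular.

Then $f$ vanishes on the inner neighbours of any terminal outside $S$. Let $J=\sum_{y\in S}2^{\ell(y)-j}$, which bounds the number of $j$-cells at $S$. Let $w(\partial S)$ be the total weight of the links from $S$ to other nodes of level above $j$. The link count and Lemma 4(a) give

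$$\|f\|^2\le C\sum_{y\in S}s_y+CJ4^j,\qquad\mathcal E(f)\lesssim Jc_j+w(\partial S).\tag{13}$$

(a) Take $S=\{h\}$ and $j=\ell-1$. Since $\omega_h=4^{\theta\ell}2^{\theta r_h}\le c_\ell2^{\theta r_h}$, equations (2) and (13) give the bound on $\kappa_\tau$.

For the second bound, we claim that

$$\kappa_{T_i}(h)\gtrsim2^{\ell+i}\qquad(i<\ell).$$

For $i\le1$ this follows from $\kappa\ge s_h$. Otherwise let $f(h)=1$, and consider one of the $2^{\ell-i}$ $i$-cells at $h$, with largest block $h\,a'\,b'\,b$. We show that this cell contributes $\gtrsim4^i$ to $\|f\|^2+T_i\mathcal E(f)$.

- If $f(a')\le1/2$ or $f(b')\le1/2$, the energy in the cell is at least $c\,c_i$ by Lemma 4(b).
- Otherwise $(1/2-f)_+$ vanishes at $a'$ and $b'$. By Lemma 5, its squared norm on the middle cell is $\lesssim T_i$ times the energy of $f$ there. The contribution is again $\gtrsim4^i$, because $f^2+(1/2-f)_+^2\ge1/8$ and the inner nodes have total strength at least $c4^i$.

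The claim follows from (2).

For $u\ge T_i$ we have $p_u(h,h)\le g_{T_i}(h)/T_i=s_h/\kappa_{T_i}(h)$. Also $p_u\le1$ and $s_h\ge cX_\ell$. Therefore

$$\mu_\tau(h)/s_h^2\lesssim\sum_{i<\ell}T_i\,4^{-\ell}\min\{4^{-\theta\ell},4^{-i}\}\lesssim T_{\theta\ell}\,4^{-(1+\theta)\ell},$$

where we used $0<z<2$.

(b) Take $j=\lfloor\theta\ell\rfloor$ and $d=\lceil\sqrt\ell\,\rceil$. Let $S$ consist of $h$ and all nodes of level above $j$ that can be reached from $h$ by parent-to-child steps, each lowering the level by at least $d$.

There are at most $(\ell+1)^{\ell/d}=2^{o(\ell)}$ possible sequences of levels. Each sequence ending at level $i$ accounts for $2^{\ell-i}$ nodes. Thus $S$ has $\lesssim2^{\ell-i}$ nodes of level $i$, and

$$J\lesssim2^{\ell-j},\qquad\sum_{y\in S}s_y\lesssim X_\ell+\omega_h.$$

Apart from the parent link of $h$, the links counted in $w(\partial S)$ join a node of $S$, of level $i$ say, to its twin or to a child of level above $i-d$. These links weigh $\lesssim4^{\theta i}$ per node. Hence

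$$w(\partial S)\lesssim\omega_h+\max_{j<i\le\ell}2^{\ell-i}4^{\theta i}\lesssim\omega_h+Y_\ell.$$

By (13), $\|f\|^2\lesssim X_\ell+\omega_h$ and $\mathcal E(f)\lesssim Y_\ell+\omega_h$.

Choose $\tau=(X_\ell+\omega_h)/(Y_\ell+\omega_h)$, so that $\tau\le T_{\theta\ell}\le t$. By Cauchy–Schwarz, $\mu_t\ge g_\tau^2/\tau$. Therefore $s_h^2/\mu_t\le\kappa_\tau^2/\tau$, and (2) completes the proof. ∎

*Upper bounds.* Choose $\tau$ with $T_m\le\tau\lesssim T_m$ such that every walk hits $H_m$ by time $\tau/2$ with probability at least $3/4$. This is possible by Lemma 5. Assign each hub to itself, and each other node to the terminal of its $m$-cell that it is more likely to reach first. Then (8) applies.

The mean of $2^{\theta r_h}$ over a level is bounded. So Lemma 7(a) gives

$$F\lesssim N\sum_{\ell>m}4^{-\ell}2^\ell\lesssim N2^{-m},\qquad\Theta\lesssim N\sum_{\ell>m}2^{-(1+\theta)\ell}\lesssim N2^{-(1+\theta)m}.$$

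For $\theta<1/2$, the mean of $4^{\theta r_h}$ is also bounded. The equality in (8) then gives

$$\Theta\lesssim\frac N\tau\sum_{\ell>m}T_{\theta\ell}\,4^{-\theta\ell}\lesssim\frac N{\tau c_{\theta m}}.$$

All these sums converge geometrically, which absorbs the factors $2^{o(\ell)}$. Lemma 2 yields

$$\rho_{AB}\lesssim t^{-1/z},\qquad\rho_{AA}\lesssim\begin{cases}t^{-1-\theta(2-z)/z},&0<\theta<1/2,\\ t^{-(1+\theta)/z},&1/2\le\theta<1.\end{cases}\tag{14}$$

*Lower bounds.* The bound for $A+B$ is (11). For $A+A$, apply (9) to a cell from Lemma 6, with $\varepsilon<1-\theta$ so that Lemma 7(b) is available.

The cell has $O(4^m2^{-\ell-L})$ nodes of level $\ell$ with parent level $L\le m+2$. Each has $\omega=2^{\theta(\ell+L)}$. Since $Y_\ell\le X_\ell$,

$$\frac1{4^m}\sum_{y\in Q}\frac{s_y^2}{\mu_t(y)}\lesssim\sum_{\ell<L\le m+2}2^{-\ell-L}\big(X_\ell Y_\ell+X_\ell\omega+\omega^2\big)\lesssim\max\{c_{\theta m},\,2^{(3\theta-1)m}\}.$$

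Consequently

$$\rho_{AA}\gtrsim t^{-1-\max\{\theta(2-z),\,3\theta-1\}/z}.$$

Here $z=\min(\log_23,\,2-2\theta)$. The first term in the maximum dominates exactly when $\theta\le1/2$, and $1+(3\theta-1)/z=(1+\theta)/z$ for $\theta\ge1/2$. The bound thus matches (14).

**The point $\theta=1$.** The inner links of a block at level $j$ have total weight $O(j^24^j)$, and the parent link has weight at least $4^j$. The argument of Lemma 5 therefore bounds the mean hitting time of $H_m$ by $Cm^3$.

Use (8) with $\tau=Cm^3$. Since $\kappa_\tau/s=\tau/g_\tau\le2\tau$, we get $\Theta\le Cm^3N4^{-m}$. Lemma 2 with $k=m$ gives $\rho(Cm^4)\le Ce^{-cm}$ for both reactions, which is the upper bound.

For the lower bound, define $f$ on an $m$-cell, starting from zero at its terminals. Call a proper subcell *fresh* if it is the middle cell of a block. When a cell $ab$ is subdivided, put

$$f(a')=f(a)+\xi,\qquad f(b')=f(b)+\xi,$$

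where $\xi=1$ if the cell is fresh and $\xi=0$ otherwise.

The drop across $ab$ is inherited by the subcells $ab$ and $a'b'$. New drops arise only in fresh cells. A fresh $i$-cell creates unit drops on two links of weight $O(4^i)$. These are inherited by $O(2^{i-l})$ twin links of weight $4^l$ for each $l<i$, at total cost $O(4^i)$. Summing over the fewer than $4^{m-i}$ fresh $i$-cells gives $\mathcal E(f)\le Cm4^m$.

For $i<m$, a quarter of the $i$-cells are fresh. The mean of $(f(a)+f(b))/2$ over cells therefore grows by $1/8$ at each subdivision after the first. So the $2\cdot4^{m-i}$ nodes of level $i$ have mean value at least $(m-1-i)/8$. Each has strength at least $(i-1)4^i$. It follows that $\|f\|^2\ge cm^44^m$.

By (5) and Lemma 3, both reactions satisfy

$$\rho(t)\ge c4^{-m}e^{-Ct/m^3}.$$

Taking $m\approx t^{1/4}$ proves the lower bound.

**The range $\theta>1$.** Lemma 3 applied to single nodes gives $\rho\ge ce^{-t}$.

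For the upper bound, we first show that the spectral gap is bounded below. The parent links, together with three links of the top cycle, form a spanning tree. Root it at a node $o$ of level $n$, and let $\nabla_xf$ be the difference of $f$ across the link above $x$. For $\theta>1$ we have $s_x\le C\omega_x$. With $\delta=(\theta-1)/2$, Cauchy–Schwarz gives

$$(f(y)-f(o))^2\le C\sum_{x}2^{\delta(\ell(x)-\ell(y))}(\nabla_xf)^2,$$

where $x$ runs over the path from $y$ to $o$, excluding $o$.

Multiply by $s_y$ and sum over $y$. For $x$ of level $\ell$, the coefficient of $(\nabla_xf)^2$ is at most

$$C\omega_x+C\sum_{i<L\le\ell}4^\ell2^{(\theta-1)(i+L)}2^{\delta(\ell-i)}\le C\omega_x.$$

Thus the gap is at least some $c>0$.

Let $\Lambda$ be the set of nodes whose parent has level at most $m$. Then $|\Lambda^c|\le CN2^{-m}$ and $s(\Lambda)\le CN4^{\theta m}$. The total strength is at least $4^{\theta n}$, so the stationary mass of $\Lambda$ tends to zero as $n\to\infty$. The gap and $s\ge1$ give

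$$\nu_t(\Lambda)\le o(N)+CN2^{\theta m}e^{-ct}.$$

The expected number of particles outside $\Lambda$ is at most $|\Lambda^c|$ for $A+A$. For $A+B$ it is at most $\sqrt{N|\Lambda^c|}$, by (6). Taking $m$ to be a small multiple of $t$ gives $\rho\le e^{-c't}$. This completes the case $q=1$.

### 4.2. Case of $q=0$

Here $z=\max(2,1+|\theta|)\ge2$, so (11) and (12) match for every $\theta$. This completes the proof of Theorem 1. ∎

The $(2,2)$-flower is strongly disassortative, and it segregates. To test whether the first property causes the second, we change the network while keeping its degree correlations fixed.

A *cover* of $G(n)$ is a graph with a map onto $G(n)$ that is a bijection on the neighbourhood of each node. A finite cover has exactly the same degree distribution, joint degree distribution and Pearson coefficient. Even the sequence of degrees seen by a stationary walker has the same law. Connected finite covers of arbitrarily large girth exist, because free groups are residually finite.

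**Theorem 2.** *Let $\theta=0$. On finite covers of the $(2,2)$-flower whose girth tends to infinity with $n$,*

$$\rho_{AA}(t)=t^{-1+o(1)},\qquad\rho_{AB}(t)\le t^{-1+o(1)}.$$

*Proof.* In the universal covering tree, take a finite connected set containing a non-leaf. Let $K$ be the sum of the degrees of its non-leaves, each of which has degree at least four. The set has $\sum(k_x-2)+2\ge K/2$ boundary links. It contains at most $K$ leaves, so its total degree is at most $3K$.

The isoperimetric constant is therefore at least $1/6$. Cheeger's inequality [13] gives $p_u(x,x)\le e^{-u/72}$ on the tree.

On the covers, the same bound holds up to an error that tends to zero, uniformly for $u\le2t$. Hence (7) gives $\Theta\lesssim N/\tau$ and $F\lesssim N/\tau$. This proves both upper bounds.

For the lower bound, let $Q$ be the set of nodes of level at most $m$, where $2^m\approx t^2$. By (5) with $f=\mathbf 1_Q$, most leaves have $\pi_x\ge1/2$. Since $\sum_Qk_y^2\le CmN$, equation (9) gives $\rho_{AA}\ge c/(t\log t)$. ∎

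Thus $\rho_{AB}/\rho_{AA}=t^{1/2+o(1)}$ on the flower, while the ratio is at most $t^{o(1)}$ on covers with identical degree correlations. Disassortativity is not sufficient for segregation. Nor is it necessary, since the uncorrelated $(1,3)$-flower has $\alpha_{AB}<\alpha_{AA}$ for every $\theta<1$.

### 4.3. Case of $0<q<1$

For the random networks we treat $\theta=0$, and we average $\rho$ over the network.

**Theorem 3.** *For $0<q<1$ and $\theta=0$, we have $\rho_{AA}(t)=t^{-1+o(1)}$ and*

$$t^{-1/\log_2(12/(3+q))-o(1)}\le\rho_{AB}(t)\le t^{-1/\log_2(4-q)+o(1)}.$$

At $q=1/2$ the two exponents are approximately $0.563$ and $0.553$. Both are below one for every $q$, so segregation occurs throughout the family.

*Proof.* Extend the harmonic function and the unit current one subdivision at a time, as in [15, Lemma 1.1]. A $j$-cell then has mean conductance at most $(1+q/3)^j$. Its resistance is at most $(1-q/4)^jZ_j$, where

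$$Z_0=1,\qquad Z_{j+1}=\sum_{i=1}^4\zeta_iZ_j^{(i)}.$$

The $Z_j^{(i)}$ are independent copies of $Z_j$, independent of $\zeta$. The vector $(1-q/4)\zeta$ equals $(9,1,1,1)/16$ with probability $q$, and $(1,1,1,1)/4$ otherwise. Thus $\mathbb E\sum\zeta_i=1$ and $\zeta_i\le3/4$.

We use the usual moment argument for cascades [16]. Expanding the $p$th power, for an integer $p\ge2$, gives

$$\mathbb EZ_{j+1}^p\le(3/4)^{p-1}\mathbb EZ_j^p+\text{(terms in lower moments)}.$$

By induction on $p$, every moment is bounded uniformly in $j$.

Call an $m$-cell bad if one of its subcells, of any order, has $Z>2^{\varepsilon m}$. The moment bounds show that this has probability at most $C_\varepsilon16^{-m}$. Add all nodes of bad cells to $H_m$, which keeps $\mathbb E|H_m|\le C_\varepsilon N4^{-m}$.

The proof of Lemma 5 now bounds the mean hitting time by $Cm2^{\varepsilon m}(4-q)^m$. So (10) holds in expectation with $z=\log_2(4-q)\in(1,2)$. Equation (7) and Jensen's inequality give $\mathbb E\Theta\lesssim N/\tau$ and $\mathbb EF\lesssim N\tau^{-1/z}$. This proves the upper bounds.

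The test function of Lemma 6 has mean energy $O((1+q/3)^m)$. By Markov's inequality, the conclusion of that lemma holds for each cell with probability tending to one, with $T_m=(12/(3+q))^m$. Lemma 3 gives the lower bound for $A+B$. For $A+A$, use (9) with $\sum_Qk_y^2\lesssim4^m$. ∎

## 5. Conclusion

We have determined the decay laws of both annihilation reactions on the weighted $(2,2)$- and $(1,3)$-flowers for every $\theta$.

In the power-law regime, the two-species exponent always equals $d_s/4$. This remains true when $d_s>4$, as happens for $q=1$ and $1/2<\theta<1$. An exponent above one therefore does not rule out segregation.

On the uncorrelated $(1,3)$-flower, the mean-field prediction (1) is correct only for $-1\le\theta\le0$ and, up to the rate constant, for $\theta>1$. For $1/2\le\theta<1$ the true exponent is exactly half the predicted one. At $\theta=1$, the predicted exponential is replaced by a stretched exponential.

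On both flowers, the slow two-species decay comes from cells that retain their initial charge imbalance, because their conductance is small compared with their total strength. Degree correlations do not determine this ratio.

Three questions remain open here: the subpolynomial corrections to Theorem 1, the exact exponents for $0<q<1$ with general $\theta$, and the effect of exclusion between like particles in $A+B\to\emptyset$.
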